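# Sharp asymptotics of the distance exponent for critical long-range percolation at small intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In critical long-range percolation on $\mathbb Z^d$, neighbouring sites are always joined and distant sites $u,v$ are joined with probability about $\beta|u-v|^{-2d}$. Graph distances then grow like a power $\theta(d,\beta)$ of Euclidean distances. The behaviour of this exponent as $\beta\downarrow0$ was known for $d=1$, where $\theta=1-\beta+o(\beta)$. We prove that $\theta(d,\beta)=1-(\kappa_d+o(1))\beta^{2/(d+1)}$ for every $d\ge2$, and we identify $\kappa_d\in(0,\infty)$ through a Poisson variational problem. The main tool is a chaining bound for the truncated variation, which controls the edges used by all paths on all scales at once.

**Keywords:** chaining; chemical distance; long-range percolation; Poisson processes; truncated variation

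## 1. Introduction

Let $\beta>0$ and let $\mathcal N$ be a Poisson process of unordered pairs of points of $\mathbb R^d$, called *edges*, such that the mean number of edges between disjoint Borel sets $A$ and $B$ is
$$\beta\int_A\int_B|x-y|^{-2d}\,dx\,dy .$$
Join $u,v\in\mathbb Z^d$ if $\|u-v\|_\infty=1$, or if some edge has one end in $u+[0,1)^d$ and the other in $v+[0,1)^d$. This graph is critical long-range percolation, and we write $D$ for its graph distance. The law of $\mathcal N$ is invariant under all similarities of $\mathbb R^d$, so edges of every length matter. By Bäumler [3], Theorem 1.1, there is $\theta=\theta(d,\beta)\in(0,1)$ such that both $D(0,u)$ and its mean are of order $|u|^\theta$. In particular,
$$\theta(d,\beta)=\lim_{|u|\to\infty}\frac{\log\mathbf ED(0,u)}{\log|u|}. \tag{1.1}$$
No formula for $\theta$ is known. A basic problem is to find how it departs from the Euclidean value $1$ when long edges are rare.

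The study of these distances goes back to Benjamini and Berger [6] and Coppersmith, Gamarnik and Sviridenko [11]. If $2d$ is replaced by a power in $(d,2d)$, distances are polylogarithmic (cf. Biskup [10]). For a larger power they are linear (cf. Berger [8]). In the critical case, Ding and Sly [14] proved that the exponent exists for $d=1$. Bäumler [3] treated all dimensions and showed that $\theta$ is of order $1/\log\beta$ for large $\beta$. The scaling limit of the metric was constructed by Ding, Fan and Huang [12].

The closest earlier work is Bäumler [4], where it is shown that $\theta$ is continuous and strictly decreasing in $\beta$, and that
$$\theta(1,\beta)=1-\beta+o(\beta)\qquad\text{as }\beta\downarrow0. \tag{1.2}$$
For $d\ge2$, to our knowledge, even the order of $1-\theta(d,\beta)$ has remained open. We prove (Theorem 3) that
$$\theta(d,\beta)=1-\bigl(\kappa_d+o(1)\bigr)\beta^{2/(d+1)}\qquad\text{as }\beta\downarrow0, \tag{1.3}$$
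where $\kappa_d\in(0,\infty)$ is given by a variational formula. Thus $\theta(d,\cdot)$ has infinite slope at $0$ in every dimension $d\geq 2$.

The following heuristic explains the power. A tube of length $L$ and width $\sigma L$ contains about $\beta r^{-d}\sigma^{d-1}L^d$ edges of length comparable with $r$. A path that zigzags with slope $\sigma$ and uses one such edge per tube saves the fraction $r/L=(\beta\sigma^{d-1})^{1/d}$ of its length. The zigzag adds the fraction $\sigma^2$. The two effects balance at $\sigma=\beta^{1/(d+1)}$, which gives a saving of order $\beta^{2/(d+1)}$ per scale.

The difficulty is to show that no path can use the same bends to collect edges of many different lengths. For this we use the truncated variation
$$\mathrm{TV}^c(f)=\sup_m\ \sup_{0\le t_0\le\dots\le t_m\le1}\ \sum_{i=1}^m\bigl(|f(t_i)-f(t_{i-1})|-c\bigr)_+ .$$
Bednorz and Łochowski [5] bound it by chaining. They share the level $c$ geometrically among the links of a chain and then sum the truncated links, which gives a bound independent of the partition. We apply their idea to the difference between a path and its inscribed polygon. The partition consists of the times at which the path uses edges of a given length, and $c$ is the width of the critical tube. The resulting bounds are summable over all scales.

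A similar competition between bending and gain appears in Leighton and Shor [18] for matchings, in Ding and Goswami [13] for Liouville first passage percolation, and in Ganguly, Ginsburg and Nam [15] for last passage percolation. Our construction of short paths by repeated refinement follows these works. Baslingker, Spivak and Virág [1, 2] recently found the sharp criterion for linear growth of last passage times and greedy lattice animals, together with their order of growth. Theorem 1 below is an estimate of the same kind, in a local form suited to first-order asymptotics. The square summability of bending over scales is familiar from Jones [16]. Passing to a geometrically linear problem whose value grows like the number of scales parallels Otto, Palmieri and Wagner [19], who treat a Brownian potential.

Section 2 contains the chaining estimate. In Section 3 we apply it to bound the saving on a block of about $\beta^{-2/(d+1)}$ scales, with the correct constant. In Section 4 we combine the blocks, construct matching paths and obtain (1.3).

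**Remark 1.** From now on $d\ge2$ and
$$s=\beta^{1/(d+1)} .$$
The letter $C$ denotes constants that depend only on $d$ and may change from line to line. Any further dependence is shown by a subscript. The words "for small $\beta$" and the symbol $o(1)$ refer to $\beta\downarrow0$ with all other parameters fixed.

## 2. The chaining approach

The aim of this section is Theorem 1, which bounds the total length of the edges used by a curve in terms of its bending.

We use three standard facts about Poisson processes.

* **Mecke formula** ([17], Theorem 4.4). Sum a nonnegative function over all $m$-tuples of distinct edges, each taken with both orientations $(x_i,x_i')$. The mean of this sum is the integral of the function against $\prod_i\beta|x_i-x_i'|^{-2d}dx_i\,dx_i'$. The analogous formula holds for any Poisson process.
* **Poincaré inequality** ([17], Chapter 18, combined with the Mecke formula). An integrable functional $Z$ of a Poisson process $\Pi$ satisfies $\operatorname{Var}Z\le\mathbf E\sum_{x\in\Pi}(Z(\Pi)-Z(\Pi\setminus\{x\}))^2$.
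* **BK inequality** (van den Berg [7]). Suppose that each of the events $F_1,\dots,F_m$ asserts the existence of a finite set of edges with a given property. They *occur disjointly* if these sets can be chosen pairwise disjoint. This has probability at most $\prod_i\mathbf P(F_i)$.

A *route* is a polygonal curve $\gamma$ with finitely many segments, parametrized by arc length. Some of its segments, called *jumps*, are pairwise distinct edges of $\mathcal N$. The *cost* $W=W(\gamma)$ is the total length of the other segments, and $\Delta=\Delta(\gamma)$ is the distance between the ends of $\gamma$. A *unit route* has length $1$, jumps included, and starts in $[0,1]^d$.

The intervals $[i2^{-k},(i+1)2^{-k})\subset[0,1)$ form *generation* $k$. For a unit route $\gamma$, let $\gamma_k$ be its linear interpolation at the multiples of $2^{-k}$, and put
$$b_l=\int_0^1|\gamma_{l+1}'-\gamma_l'|^2\,dt,\qquad B_k=\sum_{l\ge0}2^{-|l-k|/2}\,b_l .$$
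The functions $\gamma_l'$ form the dyadic martingale of $\gamma'$, so $\sum_lb_l=1-\Delta^2$. Hence
$$\sum_{k\ge0}B_k\le12(1-\Delta). \tag{2.1}$$

An edge is of *class* $k\ge0$ if its length lies in $(s^22^{-k-1},s^22^{-k}]$. For $U\subset[0,1)$, let $J_k(U)$ be the total length of the class $k$ jumps of $\gamma$ that start at times in $U$. Finally, put $\omega_k=s^22^{-k}(k+\log(1/s))$, and note that $\sum_k\omega_k=o(1)$.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is $C_\varepsilon<\infty$ such that, for small $\beta$, the following holds with probability at least $1-s$. For every unit route, every $k\ge0$ and every union $U$ of intervals of generation $k$,*
$$J_k(U)\le C_\varepsilon s^2|U|+\varepsilon(s^2+B_k)+\omega_k . \tag{2.2}$$

**Remark 2.** Two features of (2.2) matter later. The bending terms have a small coefficient and, by (2.1), a bounded sum. The large constant multiplies only $|U|$, so small exceptional sets of times contribute little.

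Given $a>0$, let $n=\lfloor a/s^2\rfloor$. Call a unit route *$a$-admissible* if all its jumps have lengths in $(s^22^{-n},s]$.

**Corollary 1.** *Fix $\varepsilon\in(0,1)$ and $a>0$. With probability $1-o(1)$, in every $a$-admissible route the jumps longer than $s^2$ have total length at most $Cs\log(1/s)$, and*
$$1-W\le(C_\varepsilon+2)a+12\varepsilon(1-\Delta). \tag{2.3}$$

### 2.1. Approximating polygons

Fix $k\ge0$ and write $L=2^{-k}$, $w=sL$. For $0\le i\le2^k$, let $z_i$ be a point of $w\mathbb Z^d$ nearest to $\gamma(iL)$. We call $z=(z_i)$ the *skeleton* of $\gamma$. It belongs to the set $\mathcal Z_k$ of all sequences of $2^k+1$ points of $w\mathbb Z^d$ whose first two terms have norm at most $1+2\sqrt d$. Put
$$Q(z)=w^{-2}\sum_{0<i<2^k}|z_{i+1}-2z_i+z_{i-1}|^2 .$$
A sequence is determined by its first two terms and its second differences. Therefore, for every $K\ge1$,
$$\sum_{z\in\mathcal Z_k}e^{-Q(z)/K}\le(C/w)^{2d}\,(CK^{d/2})^{2^k}. \tag{2.4}$$

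**Lemma 1.** *The skeleton of a unit route satisfies $Q(z)\le C2^k(1+B_k/s^2)$.*

*Proof.* Let $f_l=\gamma_{l+1}-\gamma_l$. The step function $f_l'$ has $2^{l+1}$ steps, and the squared norms of its values on them add up to $2^{l+1}b_l$. So the squared norms of its discontinuities add up to at most $2^{l+3}b_l$. Let $\delta_i$ be the discontinuity of $\gamma_k'=\gamma_0'+\sum_{l<k}f_l'$ at $iL$. The Minkowski and Cauchy–Schwarz inequalities give
$$\sum_i|\delta_i|^2\le\Bigl(\sum_{l<k}(2^{l+3}b_l)^{1/2}\Bigr)^2\le20\cdot2^kB_k .$$
It remains to note that $|z_{i+1}-2z_i+z_{i-1}|\le L|\delta_i|+2\sqrt d\,w$. ∎

### 2.2. Proof of the chaining estimate

We first bound the truncated variation of $\gamma-\gamma_k$. This limits the possible positions of the jumps relative to the skeleton. We then sum over skeletons and positions to obtain, for each $k$, one random variable that controls every route.

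The next lemma is a deterministic, vector-valued version of the chaining argument of [5].

**Lemma 2.** *For every unit route, $k\ge0$ and $c>0$,*
$$\mathrm{TV}^c(\gamma-\gamma_k)\le2^{-k}B_k/c .$$

*Proof.* We have $\gamma-\gamma_k=\sum_{l\ge k}f_l$, with uniform convergence. The levels $c_l=\frac c4\,2^{-(l-k)/2}$, $l\ge k$, add up to less than $c$. Hence
$$\mathrm{TV}^c(\gamma-\gamma_k)\le\sum_{l\ge k}\mathrm{TV}^{c_l}(f_l).$$
The function $f_l$ is a sum of tent functions $\tau_I$, one on each interval $I$ of generation $l$. If $h_I\in\mathbb R^d$ is the value of $\tau_I$ at the midpoint of $I$, then $b_l=2^{l+2}\sum_I|h_I|^2$.

An increment of $f_l$ involves at most two tents, so $\mathrm{TV}^{c_l}(f_l)\le\sum_I\mathrm{TV}^{c_l/2}(\tau_I)$. A tent rises once and falls once, and $x\mapsto(x-c_l/2)_+$ is superadditive on $[0,\infty)$. Thus
$$\mathrm{TV}^{c_l/2}(\tau_I)\le2(|h_I|-c_l/2)_+\le|h_I|^2/c_l .$$
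It follows that $\mathrm{TV}^{c_l}(f_l)\le c^{-1}2^{-k}2^{-(l-k)/2}b_l$, and we sum over $l\ge k$. ∎

*Proof of Theorem 1.* Fix $\lambda>0$, to be chosen below. A *code* of generation $k$ consists of:

* a sequence $z\in\mathcal Z_k$ and a union $U$ of intervals of generation $k$;
* an integer $m\ge0$ and times $\hat t_1\le\dots\le\hat t_m$ in $U$, taken from the grid $\{iL+jw:\ i,j\in\mathbb Z,\ 0\le j<1/s\}$;
* an $m$-tuple of distinct oriented edges of class $k$, with initial points $x_1,\dots,x_m$.

Let $\bar\gamma$ be the piecewise linear function with $\bar\gamma(iL)=z_i$. Put $y_0=0$ and $y_j=x_j-\bar\gamma(\hat t_j)$. Give the code the weight
$$\exp\Bigl(\lambda m-w^{-1}\sum_{j=1}^m|y_j-y_{j-1}|-Q(z)\Bigr).$$

Initial points of oriented class $k$ edges have intensity $C\beta(s^2L)^{-d}$. In the Mecke formula each edge therefore contributes the factor
$$e^\lambda C\beta(s^2L)^{-d}\int_{\mathbb R^d}e^{-|y|/w}\,dy=C_1e^\lambda s,$$
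where $C_1$ depends only on $d$. The set $U$ contains $G\le2^{k+1}|U|/s$ grid points. Suppose that $C_1e^\lambda s\le1/2$. Summing over $m$ and over nondecreasing sequences of times, we find that the codes with given $z$ and $U$ have mean total weight
$$e^{-Q(z)}(1-C_1e^\lambda s)^{-G}\le e^{-Q(z)}\exp\bigl(4C_1e^\lambda2^k|U|\bigr).$$

Let $X_k$ be the sum, over all codes, of the weight multiplied by $\exp(-4C_1e^\lambda2^k|U|)$. There are $2^{2^k}$ sets $U$, so (2.4) gives $\mathbf EX_k\le(C/w)^{2d}e^{C2^k}$. By Markov's inequality, outside an event of probability $\sum_ks2^{-k-1}=s$,
$$\log X_k\le C2^k+C\bigl(k+\log(1/s)\bigr)\qquad\text{for all }k\ge0. \tag{2.5}$$

Now take a unit route and a set $U$. Let $t_1<\dots<t_m$ be the times in $U$ at which jumps of class $k$ start. The skeleton, the set $U$, these times rounded down to the grid, and these jumps form a code. With $f=\gamma-\gamma_k$ we have $f(0)=0$ and $|y_j-f(t_j)|\le(1+\sqrt d/2)w$. Lemma 2 with $c=w$ gives
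$$w^{-1}\sum_j|y_j-y_{j-1}|\le w^{-1}\mathrm{TV}^w(f)+(3+\sqrt d)m\le2^kB_k/s^2+(3+\sqrt d)m .$$
The term of $X_k$ corresponding to this code is at most $X_k$. By Lemma 1 and (2.5),
$$(\lambda-3-\sqrt d)\,m\le4C_1e^\lambda2^k|U|+C2^k(1+B_k/s^2)+C\bigl(k+\log(1/s)\bigr).$$
Choose $\lambda$ with $\lambda-3-\sqrt d\ge C/\varepsilon$. Since $J_k(U)\le ms^22^{-k}$, we obtain (2.2). ∎

*Proof of Corollary 1.* Let $r=s2^{-i}>s^2$, where $i\ge0$, and consider oriented edges with lengths in $(r/2,r]$. Sum $\exp(-\Lambda\sum_{j=1}^m|x_j-x_{j-1}|)$ over $m$-tuples of distinct such edges, where $x_j$ are their initial points and $x_0=0$. The mean of this sum is $(C\beta r^{-d}\Lambda^{-d})^m$, which equals $e^{-m}$ for a suitable $\Lambda\le Cs/r$.

For successive jumps of a unit route, $\sum_j|x_j-x_{j-1}|\le1+\sqrt d$. So, with probability at least $1-s$, no unit route has more than $(1+\sqrt d)\Lambda+\log(1/s)$ jumps of this size. There are at most $C\log(1/s)$ values of $r$, and summing over them proves the first assertion.

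The total length of all jumps is $1-W$. To get (2.3), sum (2.2) over $k<n$ with $U=[0,1)$, use (2.1), and note that the terms $o(1)$ are eventually smaller than $a$. ∎

## 3. Application to the cost of a unit route

Put $C_0=C_{1/24}+2$. For $\varepsilon=1/24$, inequality (2.3) reads
$$\Delta-W\le C_0a-\tfrac12(1-\Delta). \tag{3.1}$$
Thus an $a$-admissible route saves at most $C_0a$ compared with a straight segment, and it saves nothing unless it is nearly straight. We now replace $C_0$ by the correct constant, which comes from the following problem.

Let $g\ge3$ be an integer and $K=g^2$. Let $\Pi_g$ be a Poisson process of points $(t,y,v)$ in
$$\mathbb R\times\mathbb R^{d-1}\times\{v\in\mathbb R^d:\ v\cdot e_1>0,\ 2^{-K}<|v|\le2^{-g}\}$$
with intensity $|v|^{-2d}\,dt\,dy\,dv$. A *chain* is a finite, possibly empty, sequence of its points with $0<t_1<\dots<t_m<1$. With $(t_0,y_0)=(0,0)$ and $(t_{m+1},y_{m+1})=(1,0)$, its *energy* and its *value* are
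$$\mathcal E=\sum_{i=0}^m\frac{|y_{i+1}-y_i|^2}{2(t_{i+1}-t_i)}\qquad\text{and}\qquad\sum_{i=1}^mv_i\cdot e_1-\mathcal E .$$
This is an entropy-controlled last passage problem in the sense of Berger and Torri [9]. Let $Z_g\ge0$ be the supremum of the values of all chains, and set
$$A_g=\mathbf EZ_g,\qquad\kappa_-=\liminf_{g\to\infty}\frac{A_g}{g^2\log2},\qquad\kappa^*=\min\Bigl\{\kappa_-,\frac{C_0}{\log2}\Bigr\}. \tag{3.2}$$

**Theorem 2.** *For every $\eta\in(0,1/4)$ there is $a\in(0,\eta)$ such that, with probability $1-o(1)$, every $a$-admissible route satisfies*
$$W\ge1-\eta\qquad\text{and}\qquad\Delta-W\le(\kappa^*\log2+\eta)\,a . \tag{3.3}$$

### 3.1. The limiting problem

**Lemma 3.** *There is a random variable $V$ with $\mathbf EV\le CK^2$ such that $\sum_i|v_i|\le V$ for every chain of nonnegative value. The supremum $Z_g$ is attained almost surely, $0<A_g<\infty$, and*
$$\operatorname{Var}Z_g\le CK^22^{-g}.$$

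*Proof.* Let $r=2^{-l}$ with $g\le l<K$. Let $X_r\ge1$ be the sum of $\exp(m-\mathcal E/(2Kr))$ over the chains all of whose marks satisfy $r/2<|v_i|\le r$. Drop the last term of the energy and insert the factor $e^{\Lambda(1-t_m)}\ge1$. The Mecke formula gives
$$\mathbf EX_r\le e^\Lambda\sum_{m\ge0}\Bigl(Cr^{-d}\int_0^\infty e^{-\Lambda t}(Krt)^{(d-1)/2}\,dt\Bigr)^m\le2e^\Lambda,$$
if $\Lambda$ is a sufficiently large constant multiple of $K/r$. Hence $\mathbf E(r\log X_r)\le CK$.

Deleting points from a chain does not increase its energy. So a chain with energy $\mathcal E$ has at most $\mathcal E/(2Kr)+\log X_r$ marks with norm in $(r/2,r]$. Summing over the fewer than $K$ values of $r$, we get
$$\sum_i|v_i|\le\mathcal E/2+\sum_rr\log X_r .$$
If the value is nonnegative, then $\mathcal E\le\sum_i|v_i|$. Thus we may take $V=2\sum_rr\log X_r$.

Such a chain also has $|y_i|^2\le2\mathcal E\le2V$. There are only finitely many such chains, so the supremum is attained. A one-point chain has positive value with positive probability, so $A_g>0$.

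Fix a maximizing chain. Deleting one of its points from $\Pi_g$ lowers $Z_g$ by at most $|v_i|\le2^{-g}$, and deleting any other point changes nothing. The Poincaré inequality gives $\operatorname{Var}Z_g\le2^{-g}\mathbf EV$. ∎

To a point $(t,y,v)\in\Pi_g$ assign the edge from $(t,sy)$ to $(t,sy)+s^2v$. Since $\beta=s^{d+1}$, the image of $\Pi_g$ has exactly the law of the edges of $\mathcal N$ with lengths in $(2^{-K}s^2,2^{-g}s^2]$. Let $Z_{g,s}$ be the supremum of $(1-W)/s^2$ over the routes from $0$ to $e_1$ that use only these edges.

**Lemma 4.** *Fix a chain, and consider the route from $0$ to $e_1$ that traverses the corresponding edges forwards and goes straight between them. For this route, $(1-W)/s^2$ tends to the value of the chain as $s\downarrow0$. Moreover, $Z_{g,s}\to Z_g$ in probability.*

*Proof.* It suffices to consider routes that are straight between jumps. If the jumps are $\pm s^2v_1,\dots,\pm s^2v_m$ and the other segments are the vectors $u_0,\dots,u_m$, then
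$$\frac{1-W}{s^2}=\sum_{i=1}^m\pm\,v_i\cdot e_1-\sum_{i=0}^m\phi(u_i),\qquad\phi(u)=\frac{|u|-u\cdot e_1}{s^2}. \tag{3.4}$$
Fix the sequence of points of $\Pi_g$ and the signs. Then $u_i=(t_{i+1}-t_i,\ s(y_{i+1}-y_i))+O(s^2)$. Almost surely no difference $t_{i+1}-t_i$ vanishes. So (3.4) tends to $\sum_i\pm v_i\cdot e_1-\mathcal E$ if the sequence is a chain, and to $-\infty$ otherwise. This proves the first assertion. For the second, it remains to reduce the supremum to finitely many sequences, independently of $s$.

Initial points of the available oriented edges have intensity at most $C_gs^{1-d}$. In polar coordinates,
$$\int_{\mathbb R^d}e^{-\phi(u)-\Lambda|u|}\,du\le C\int_0^\infty r^{d-1}(s^2/r)^{(d-1)/2}e^{-\Lambda r}\,dr\le Cs^{d-1}\Lambda^{-(d+1)/2}.$$
Hence, for a large $\Lambda=\Lambda_g$, the sum of
$$\exp\Bigl(2m-\sum_{i<m}\bigl(\phi(u_i)+\Lambda|u_i|\bigr)\Bigr)$$
over all these routes has mean at most $2$. If $W\le1$, then $\sum_i\phi(u_i)\le m$ by (3.4), and the corresponding term is at least $e^{m-\Lambda}$.

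So, with probability at least $1-2e^{\Lambda-M}$, every route with $W\le1$ has at most $M$ jumps. For such a route, the component of $u_i$ orthogonal to $e_1$ has squared norm at most $2|u_i|s^2\phi(u_i)\le2Ms^2$. Its points $(t_i,y_i)$ therefore lie in a bounded set that depends only on $M$. This set contains finitely many points of $\Pi_g$. Let $s\downarrow0$ and then $M\to\infty$. ∎

### 3.2. Proof of the sharp estimate

By Lemmas 3 and 4, the best saving along a fixed segment is close to its mean. We next show that a route cannot select many segments on which the saving is larger. The exceptional segments will then be handled by Theorem 1.

The *band* of generation $k$ consists of the classes $k+g,\dots,k+K-2$. Put
$$H_g=(1+3/g)(A_g+1)+3dg .$$
Let $I=[t,t')$ be of generation $k$, and write $L=2^{-k}$, $x=\gamma(t)$, $x'=\gamma(t')$. Call $I$ *short* if $|x'-x|<L/2$. Call $I$ *rich* if it is not short and some route from $x$ to $x'$ costs less than $|x'-x|-H_gs^2L$, while using only jumps of this band that $\gamma$ makes during $[t,t']$. Let $U_k^{\rm rich}$ be the union of the rich intervals of generation $k$.

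**Lemma 5.** *Let $g$ be sufficiently large. For small $\beta$, with probability at least $1-s$, every unit route satisfies*
$$Ks^2|U_k^{\rm rich}|\le C\Bigl(Ks^2\,\frac{\log g}{g}+\frac{B_k}{g}+K\omega_k\Bigr)\qquad\text{for all }k\ge0 .$$

*Proof.* Let $w=sL$ and $L'=(1+3/g)L\le2L$. For distinct $z,z'\in w\mathbb Z^d$ put
$$u=\frac{z'-z}{|z'-z|},\qquad p=z-\frac Lg\,u,\qquad p'=p+L'u .$$
Let $F(z,z')$ be the event that some route from $p$ to $p'$, with jumps of lengths in $(2^{-K}s^2L',2^{-g}s^2L']$, costs less than $L'(1-s^2(A_g+1))$. This range of lengths contains the band of generation $k$. Put $F(z,z)=\emptyset$. Similarity invariance, Lemmas 3 and 4 and Chebyshev's inequality show that, for large $g$ and then small $\beta$,
$$\mathbf P(F(z,z'))\le\mathbf P(Z_{g,s}>A_g+1)\le e^{-g/2}.$$

Suppose that $I$ is rich, and let $z,z'$ be the skeleton points corresponding to $x,x'$. Consider the three vectors $x-p$, $x'-x$ and $p'-x'$. For small $\beta$, each has a component at least $L/(2g)$ along $u$, and an orthogonal component of norm at most $\sqrt d\,w$. The length of each therefore exceeds its component along $u$ by at most $dgs^2L$. Thus
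$$|x-p|+|x'-x|+|p'-x'|\le L'+3dgs^2L .$$
Adding the segments $[p,x]$ and $[x',p']$ to the route in the definition of richness shows that $F(z,z')$ occurs. Different rich intervals use disjoint sets of edges.

For $z\in\mathcal Z_k$ and $\mathcal S\subset\{1,\dots,2^k\}$, consider the event that the $F(z_{i-1},z_i)$, $i\in\mathcal S$, occur disjointly. Let $X_k'$ be the sum of $\exp(g|\mathcal S|/2-Q(z)/K)$ over the pairs $(z,\mathcal S)$ for which this happens. The BK inequality and (2.4) give
$$\mathbf EX_k'\le(C/w)^{2d}(CK^{d/2})^{2^k}.$$
Apply Markov's inequality as in (2.5), and use Lemma 1. With probability at least $1-s$, for every unit route and every $k$,
$$\frac g2\,2^k|U_k^{\rm rich}|\le C2^k\log g+\frac{C2^k}{K}\Bigl(1+\frac{B_k}{s^2}\Bigr)+C\bigl(k+\log(1/s)\bigr).$$
Multiplying by $2Ks^22^{-k}/g$ proves the lemma. ∎

*Proof of Theorem 2.* Choose $\varepsilon$ with $(1+24C_0)\varepsilon\le\eta/4$. Then choose $a\in(0,\eta)$ with
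$$4C_0C_\varepsilon a\le\eta/4,\qquad(C_\varepsilon+2)a\le\eta/2 .$$
The integer $g$ will be chosen last. We work on the event, of probability $1-o(1)$, on which Lemma 5 holds and Theorem 1 and Corollary 1 hold for both $\varepsilon$ and $1/24$.

The bound $W\ge1-\eta$ follows from (2.3). If $\kappa^*=C_0/\log2$, the second bound follows from (3.1). So assume that $\kappa^*=\kappa_-$. We may also assume that $\Delta>W$, and then (3.1) gives
$$1-\Delta\le2C_0a. \tag{3.5}$$

*Step 1: splitting the saving.* Put $k_j=j(K+g)$ and $T=\lceil n/(K+g)\rceil$, so that $T(K+g)s^2=a+o(1)$. For $0\le j<T$, a *$j$-jump* is a jump in the band of generation $k_j$. All other jumps are *residual*.

Let $\mathcal P_j\subset[0,1]$ consist of the multiples of $2^{-k_j}$ and the starting and ending times of all $i$-jumps with $i<j$. These sets increase with $j$. Let $\ell_j$ be the length of the polygon inscribed in $\gamma$ at the times $\mathcal P_j$. Then $\ell_0=\Delta$ and $\ell_T\le1$. Since the jumps have total length $1-W$,
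$$\Delta-W\le(\text{length of residual jumps})+\sum_{j<T}\bigl[(\text{length of }j\text{-jumps})-(\ell_{j+1}-\ell_j)\bigr]. \tag{3.6}$$

Call an interval $I$ of generation $k_j$ *cut* if its interior meets $\mathcal P_j$. Let $U_j$ be the union of the cut, short and rich intervals of this generation. Let $S_I$ be the length of the $j$-jumps contained in the closure of $I$, minus the increase in the length of the polygon over $I$ when $\mathcal P_j$ is refined to $\mathcal P_{j+1}$. This increase is nonnegative.

If $I$ is not cut, the refined polygon over $I$, with those $j$-jumps as its jumps, is a route of cost $|x'-x|-S_I$. Hence $S_I\le H_gs^2|I|$ whenever $I\not\subset U_j$. For $I\subset U_j$ we bound $S_I$ by the length of the $j$-jumps that start in $I$. Finally, at most $2^{k_j}$ of the $j$-jumps straddle a multiple of $2^{-k_j}$, and their total length is at most $s^2$. So the $j$th bracket in (3.6) is at most
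$$(H_g+1)s^2+\sum_{k=k_j+g}^{k_j+K-2}J_k(U_j). \tag{3.7}$$

*Step 2: the exceptional intervals.* Since $\Delta$ is at most the sum of the chords over one generation, the short intervals of that generation have total length at most $2(1-\Delta)$.

An $i$-jump with $i<j$ has class at most $k_j-g$. There are at most $2^{k+1}s^{-2}J_k([0,1))$ jumps of class $k$, and each cuts at most two intervals. Writing $U_j^{\rm cut}$ for the union of the cut intervals of generation $k_j$, we get
$$\sum_{j<T}Ks^2|U_j^{\rm cut}|\le4K\sum_kJ_k([0,1))\sum_{j:\,k_j\ge k+g}2^{k-k_j}\le8K2^{-g}.$$
The rich intervals are controlled by Lemma 5 and (2.1). Altogether,
$$\sum_{j<T}Ks^2|U_j|\le2a(1-\Delta)+C\,\frac{\log g}{g}+o(1). \tag{3.8}$$

*Step 3: summation.* Apply (2.2) once to each class $k<k_T$. Take $U=U_j$ if $k$ lies in the band of generation $k_j$, and $U=[0,1)$ otherwise. The second case covers $2g+1$ of every $K+g$ classes. Jumps longer than $s^2$ contribute $o(1)$ by Corollary 1. From (2.1) and (3.6)–(3.8) we obtain
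$$\Delta-W\le a\,\frac{H_g+1}{K+g}+\varepsilon a+(12\varepsilon+2C_\varepsilon a)(1-\Delta)+CC_\varepsilon\frac{\log g}{g}+o(1).$$
By (3.5) and the choice of $\varepsilon$ and $a$, the second and third terms add up to at most $\eta a/2$. Also,
$$\liminf_{g\to\infty}\frac{H_g+1}{K+g}=\kappa_-\log2 .$$
We can therefore fix a large $g$ for which the first and fourth terms add up to at most $(\kappa_-\log2+\eta/4)a$. For small $\beta$ this gives (3.3). ∎

## 4. Existence of the limit for the distance exponent

It remains to pass from one block of scales to arbitrarily large distances. For the lower bound on $\theta$ we count coarse paths, as in the renormalization arguments of [3, 14]. Here the loss at each step has to be small compared with $a$.

**Lemma 6.** *We have $\limsup_{\beta\downarrow0}(1-\theta(d,\beta))/s^2\le\kappa^*$.*

*Proof.* Let $D_r(x)\le|x|$ be the infimum of the costs of the routes from $0$ to $x$ whose jumps are longer than $r$. Fix $\eta\in(0,1/4)$, take $a$ from Theorem 2, and put
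$$R=2^n/s,\qquad\tau=(\kappa^*\log2+\eta)a,\qquad\delta=\eta a,\qquad\frac1\mu=1+\frac{\tau+\delta}{(1-2\eta)(1-\delta)} .$$
We claim that, for small $\beta$ and all $x$,
$$\mathbf ED_s(x)\le\mu^{-1}\mathbf ED_{s/R}(x)+C_2, \tag{4.1}$$
where $C_2\geq 1$ depends only on $d$.

Take a route from $0$ to $x$, of cost $W$, with jumps longer than $s/R=s^22^{-n}$. Call a jump *long* if it is longer than $s$. Cut the route into pieces as follows. Remove the longest initial portion that has length at most $1$, contains no long jump and does not end inside a jump. This portion is a piece. If a long jump comes next, remove it too, and repeat.

We obtain $k\ge1$ pieces, some possibly of length zero. Let $\mathcal L$ be the set of indices of the pieces followed by a long jump. Every other piece, except perhaps the last, has length at least $1-s$.

Extend each piece to length $1$ by a straight segment in the direction of its displacement (any direction, if the displacement is zero). This does not change $\Delta-W$ for the piece. Let $\mathcal B$ be the set of indices for which the extended piece violates (3.3).

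Suppose that the $i$th piece starts in $z_i+[0,1)^d$, with $z_i\in\mathbb Z^d$, so that $z_1=0$. For $z\in\mathbb Z^d$, let $F_z$ be the translate by $z$ of the event that some $a$-admissible route violates (3.3). It depends only on edges that are not long, and its probability $\pi_\beta$ is $o(1)$. The events $F_{z_i}$, $i\in\mathcal B$, occur disjointly.

Consider all collections $(k,(z_i),\mathcal L,\mathcal B,\text{long jumps})$ that can arise in this way, and let $Y$ be the sum over them of
$$(4\cdot3^d)^{-k}\,e^{\lambda(|\mathcal L|+|\mathcal B|)},\qquad\lambda=\delta^{-1}\log(4\cdot3^d).$$
If $i\notin\mathcal L$, there are at most $3^d$ choices of $z_{i+1}$ given $z_i$. If $i\in\mathcal L$, then $z_{i+1}$ is determined by a long edge starting within distance $1$ of $z_i+[0,1)^d$. Such edges have total intensity at most $C\beta s^{-d}=Cs$. Apply the Mecke formula to the long edges and the BK inequality to the independent remaining ones. For small $\beta$ this gives
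$$\mathbf EY\le\sum_{k\ge1}(4\cdot3^d)^{-k}(3^d+Cse^\lambda)^k(1+\pi_\beta e^\lambda)^k\le1 .$$
By the definition of $Y$, every route satisfies $|\mathcal L|+|\mathcal B|\le\delta k+\log_+Y$.

Replace each piece by a straight segment and keep the long jumps. The displacement of a piece exceeds its cost by at most $\tau$ if its index is not in $\mathcal B$, and by at most $1$ otherwise. Hence
$$D_s(x)\le W+(\tau+\delta)k+\log_+Y .$$
A piece with index outside $\mathcal L\cup\mathcal B\cup\{k\}$ costs at least $1-\eta-s\ge1-2\eta$, so
$$W\ge(1-2\eta)\bigl((1-\delta)k-1-\log_+Y\bigr).$$
Eliminating $k$ gives $D_s(x)\le\mu^{-1}W+C(1+\log_+Y)$. Take the infimum over routes and then the mean. This proves (4.1).

By scale invariance, $\mathbf ED_{sR^j}(x)\le\mu^{-1}\mathbf ED_{sR^{j-1}}(x)+C_2R^j$ for all $j\geq 1$. Since $\mu R\ge2$ for small $\beta$, iteration gives
$$\mu^j\,\mathbf ED_{sR^j}(x)\le\mathbf ED_s(x)+2C_2(\mu R)^j .$$
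Take $|x|=8C_2R^j$. The mean number of edges longer than $sR^j$ with an end within distance $|x|$ of $0$ is at most $Cs\le1/2$. If there is no such edge, then $D_{sR^j}(x)=|x|$. Thus $\mathbf ED_{sR^j}(x)\ge4C_2R^j$, and
$$\mathbf ED_s(x)\ge2C_2(\mu R)^j .$$

A self-avoiding lattice path of $m$ steps, from $0$ to the site whose cube contains $x$, yields a route from $0$ to $x$ of cost at most $C(m+1)$ with all jumps longer than $s$. Letting $j\to\infty$ in (1.1), we get
$$1-\theta\le\frac{\log(1/\mu)}{\log R}\le\frac{(\kappa^*\log2+2\eta)\,a}{(1-2\eta)(1-\delta)\,n\log2}.$$
Recall that $ns^2\to a$ and $\delta\le\eta^2$. Let $\beta\downarrow0$ and then $\eta\downarrow0$. ∎

For the opposite bound we refine a segment repeatedly, each time following a maximizing chain.

**Lemma 7.** *For every $g\ge3$, with $K=g^2$,*
$$\liminf_{\beta\downarrow0}\frac{1-\theta(d,\beta)}{s^2}\ge\frac{A_g}{\log(CK^22^K)} .$$

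*Proof.* Take the route from $0$ to $e_1$ associated in Lemma 4 with a maximizing chain. If it costs more than $1$, replace it by the straight segment. The resulting cost $W$ is at most $1$, and $(1-W)/s^2\to Z_g$ almost surely. By Fatou's lemma,
$$\mathbf E(1-W)\ge(A_g-o(1))s^2 .$$

By Lemma 3 the route has $m\le2^KV$ jumps. Divide its other segments into as few parts as possible of length at most $q=2^{g-K}$. Let $r_1,\dots,r_N$ be the lengths of the parts. Then $m+1\le N\le1/q+m+1$, so $\mathbf EN\le\bar N:=CK^22^K$.

Fix $0<\vartheta<A_g/\log\bar N$ and put $\alpha=1-\vartheta s^2$. By concavity and $W\le1$,
$$\sum_ir_i^\alpha\le N^{1-\alpha}W^\alpha\le W^\alpha+N^{1-\alpha}-1\le N^{1-\alpha}-\alpha(1-W).$$
By Jensen's inequality, for small $\beta$,
$$\rho:=\mathbf E\sum_ir_i^\alpha\le1-\bigl(A_g-\vartheta\log\bar N-o(1)\bigr)s^2<1 .$$
Fix such a $\beta$. Choose $\ell_0\ge1$ with $\rho\ell^\alpha+\bar N\le\ell^\alpha$ for all $\ell\ge\ell_0$.

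For $x,y\in\mathbb R^d$ with $|x-y|=\ell$, let $\tilde D(x,y)$ be the graph distance between the sites whose cubes contain $x$ and $y$, computed with the nearest-neighbour bonds and only those edges of $\mathcal N$ of length at most $2^{-g}s^2\ell$. We claim that
$$\mathbf E\tilde D(x,y)+1\le(\ell_0+2)\max\{\ell^\alpha,1\}. \tag{4.2}$$
For $\ell\le\ell_0$ this holds because $\tilde D(x,y)\le\ell+1$.

Let $\ell>\ell_0$, and suppose that (4.2) is known for distances up to $q\ell$. Transfer the route constructed above by a similarity taking $0,e_1$ to $x,y$. It is then determined by the edges with lengths in $(2^{-K}s^2\ell,2^{-g}s^2\ell]$. Let $[x_i,y_i]$ be its parts, of lengths $r_i\ell\le q\ell$. Each jump takes at most one lattice step and $m+1\le N$, so
$$\tilde D(x,y)+1\le\sum_{i=1}^N\bigl(\tilde D(x_i,y_i)+1\bigr).$$
The distances on the right use only edges of length at most $2^{-g}s^2q\ell=2^{-K}s^2\ell$, which are independent of the route. Conditioning on the route gives
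$$\mathbf E\tilde D(x,y)+1\le(\ell_0+2)(\rho\ell^\alpha+\bar N)\le(\ell_0+2)\ell^\alpha .$$
So (4.2) holds for all $\ell$, by induction. Since $D\le\tilde D$ on lattice points, (1.1) gives $\theta\le1-\vartheta s^2$. ∎

The two lemmas together give the result announced in (1.3).

**Theorem 3.** *Let $d\ge2$ and let $A_g$ be defined by (3.2). The limit*
$$\kappa_d=\lim_{g\to\infty}\frac{A_g}{g^2\log2}$$
*exists and belongs to $(0,\infty)$, and*
$$\lim_{\beta\downarrow0}\frac{1-\theta(d,\beta)}{\beta^{2/(d+1)}}=\kappa_d .$$

*Proof.* Since $\log(CK^22^K)/(g^2\log2)\to1$, Lemmas 6 and 7 give
$$\limsup_{g\to\infty}\frac{A_g}{g^2\log2}\le\liminf_{\beta\downarrow0}\frac{1-\theta}{s^2}\le\limsup_{\beta\downarrow0}\frac{1-\theta}{s^2}\le\kappa^*\le\liminf_{g\to\infty}\frac{A_g}{g^2\log2}.$$
All these quantities are therefore equal. Their common value is finite because $\kappa^*\le C_0/\log2$. It is positive by Lemma 7 with $g=3$, because $A_3>0$. ∎

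**Remark 3.** The definition of $A_g$ also makes sense for $d=1$. There is then no energy, every point with $0<t<1$ is collected, and $A_g=\int_{2^{-K}}^{2^{-g}}v^{-1}\,dv=(g^2-g)\log2$. The formula for the constant gives $\kappa_1=1$, in agreement with (1.2). For $d\ge2$ we do not know a closed form for $\kappa_d$.
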